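\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title[Positive bidiagonal factorizations of the multiple Hahn matrix]{Positive bidiagonal factorizations of the recurrence matrix for the Hahn multiple orthogonal polynomials with any number of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the step-line recurrence matrix of the Hahn multiple orthogonal polynomials, with $p$ weights on $\{0,\dots,N\}$, has a positive bidiagonal factorization. For every $p$ we give an explicit factorization, and a necessary and sufficient condition for a positive one to exist, in terms of terminating multiple hypergeometric series. For two weights and $N\ge3$, a positive factorization exists exactly in the band $|\alpha_1-\alpha_2|<1$, which is twice the semi-band known so far, and we list all of them. For $p\ge3$ and $N$ beyond a bound that depends only on $p$, there is none for any choice of the parameters. In that case, inside the band, the largest truncation with a positive factorization has order asymptotic to $(p^p\zeta N)^{1/(p+1)}$, where $\zeta$ is the first positive zero of an explicit entire function. The corresponding classification is obtained for the multiple Meixner polynomials of the second kind.
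\end{abstract}

\maketitle

\section{Introduction}

The matrices studied in this paper are Hessenberg matrices with $p\ge2$ subdiagonals,
\begin{align*}
T\coloneqq\begin{bmatrix}
T_{0,0}&1&&&\\
\vdots&T_{1,1}&1&&\\
T_{p,0}&&\ddots&\ddots&\\
&\ddots&&\ddots&1\\
&&T_{N,N-p}&\cdots&T_{N,N}
\end{bmatrix},
\end{align*}
together with their leading $m\times m$ truncations $T_m$, $m\in\{1,\dots,N+1\}$. They come from the multiple Hahn weights \cite{ACV,BCV}
\begin{align*}
w_i(x)&=\frac{(\alpha_i+1)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!},& x&\in\{0,\dots,N\},& i&\in\{1,\dots,p\}.
\end{align*}
We always assume that $\alpha_1,\dots,\alpha_p,\beta>-1$ and that $\alpha_i-\alpha_j\notin\mathbb Z$ for $i\neq j$. The step-line polynomial $B^{(n)}$ is monic of degree $n$ and satisfies $\sum_x x^jB^{(n)}(x)w_i(x)=0$ whenever $jp+i\le n$. Since $B^{(N+1)}=x(x-1)\cdots(x-N)$ vanishes on the lattice, the recurrence relation reads
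\begin{align*}
\sum_{k=0}^NT_{n,k}B^{(k)}(x)&=xB^{(n)}(x),& n,x&\in\{0,\dots,N\}.
\end{align*}

Our aim is to decide when there is a factorization
\begin{align}\label{eq:fact}
T_m&=L_{1,m}\cdots L_{p,m}U_m,&
L_{j,m}&\coloneqq\begin{bsmallmatrix}1&&&\\a_{j,1}&1&&\\&\ddots&\ddots&\\&&a_{j,m-1}&1\end{bsmallmatrix},&
U_m&\coloneqq\begin{bsmallmatrix}u_0&1&&\\&u_1&\ddots&\\&&\ddots&1\\&&&u_{m-1}\end{bsmallmatrix},
\end{align}
in which all the $a_{j,n}$ and $u_n$ are positive. This is called a positive bidiagonal factorization (PBF). The full matrix $T=T_{N+1}$ has the eigenvalue $0$, which forces $u_N=0$, so this one entry is exempted. We call the region $\max_{i,j}|\alpha_i-\alpha_j|<1$ the \emph{band}.

A PBF is the hypothesis of the Favard theorem of \cite{Favard}, and it splits the Markov chains of \cite{Markov} into pure birth and pure death steps. For the Jacobi--Piñeiro polynomials, explicit factorizations were found in \cite{AKV} for two weights and in \cite{BDFLM} for any number of weights. Recently, Mañas \cite{ManasJacobi} settled the existence question for a class of Jacobi systems that includes Jacobi--Piñeiro weights. There the answer has the same form for all $p$: the condition on the $\alpha_i$ for banded total positivity is the band, and a PBF of the semi-infinite matrix requires in addition that they increase.

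For the Hahn weights, Branquinho, Díaz, Foulquié-Moreno and Mañas \cite[Theorem 2.1]{BDFM} found one factorization for $p=2$, in terms of ${}_3F_2$ series, and showed that it is positive in the semi-band $-1<\alpha_1-\alpha_2<0$. In \cite{BFM26} the factors produced by Christoffel transformations were expressed, for general weights, through determinants of polynomials evaluated at the origin, and they were computed for two and three Hahn weights. As far as we know, the semi-band is the only PBF region that has been established for the Hahn matrix.

We show that the discrete case behaves differently from the Jacobi--Piñeiro one. Theorem \ref{teo:general} gives, for every $p$, a closed-form factorization and an exact criterion for the existence of a PBF. Theorem \ref{teo:two} shows that for $p=2$ the PBF region is the whole band. It also lists all the PBFs, and the factorization of \cite{BDFM} is one member of the same family. Theorem \ref{teo:three} shows that for $p\ge3$ and large $N$ the PBF region of $T$ is empty, and it locates the truncation at which positivity is lost. Section \ref{sec:desc} deals with two descendants in the multiple Askey scheme.

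\section{Bidiagonal factorizations for the multiple Hahn case with $p$ weights}

All our formulas are written in terms of the nodes
\begin{align*}
y_{jp+i-1}&\coloneqq\alpha_i+\beta+2+j,& j&\in\mathbb N_0,& i&\in\{1,\dots,p\}.
\end{align*}
These are positive and distinct, and $y_{l+p}=y_l+1$. Put
\begin{align*}
\pi_n(y)&\coloneqq\prod_{l=0}^{n-1}(y-y_l),&\omega_n(y)&\coloneqq\prod_{l=0}^{n-1}(y+y_l),
\end{align*}
and note that
\begin{align}\label{eq:shift}
\pi_n(y+1)&=\pi_p(y+1)\,\pi_{n-p}(y),& n&\ge p.
\end{align}
For $k\in\mathbb N_0$, let $(k_1,\dots,k_p)$ be the step-line multi-index of size $k$. Thus $k_i$ counts the $l\in\{0,\dots,k-1\}$ with $l\equiv i-1\pmod p$. For $r\in\{0,\dots,p\}$ and $\nu=(\nu_{r+1},\dots,\nu_p)\in\mathbb N_0^{p-r}$, with sum $|\nu|$, define
\begin{align*}
A_r(\nu)&\coloneqq\prod_{r<i<j\le p}\frac{\alpha_j+\nu_j-\alpha_i-\nu_i}{\alpha_j-\alpha_i}\prod_{i=r+1}^p\prod_{j=1}^p\frac1{(\alpha_i-\alpha_j+1)_{\nu_i}},\\
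A_{r,k}(\nu)&\coloneqq A_r(\nu)\prod_{i=r+1}^p\prod_{j=1}^p(\alpha_i-\alpha_j-k_j)_{\nu_i},
\end{align*}
and
\begin{align}\label{eq:Phi}
\Phi_{r,k}&\coloneqq\sum_\nu A_{r,k}(\nu)\prod_{i=r+1}^p\frac{(y_{i-1}+r+k-1)_{\nu_i}}{(y_{i-1}+N)_{\nu_i}},&
W_r(z)&\coloneqq\sum_\nu A_r(\nu)\big((-1)^pz\big)^{|\nu|}.
\end{align}
These are multiple hypergeometric series of type $A$, cf. \cite{Kajihara}. The first one terminates, because $A_{r,k}(\nu)=0$ unless $\nu_i\le k_i$ for all $i$, and $\Phi_{p,k}=\Phi_{r,0}=1$. The second one is entire, with $W_r(0)=1$ and $W_p=1$.

\begin{teo}[Any number of weights]\label{teo:general}
Let $1\le m\le N+1$.
\begin{enumerate}[\rm(i)]
\item In every factorization \eqref{eq:fact},
\begin{align}\label{eq:u}
u_n=(N-n)(y_n-\beta-1)\frac{\omega_n(n-1)}{\omega_{n+1}(n)}.
\end{align}
\item Suppose that $\Phi_{r,k}\ne0$ for $1\le r\le p$ and $r+k\le m$. Then \eqref{eq:fact} holds with the following entries, for $r\in\{1,\dots,p\}$: $a_{p+1-r,n}=0$ if $n<r$ and, if $n\ge r$,
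\begin{multline}\label{eq:a}
a_{p+1-r,n}=(N-n+1)(\beta+n)(y_{n-r}-y_{r-1}+1)\\
\times\frac{\omega_{r-1}(n-2)\,\omega_{n-r}(n-1)}{\omega_r(n-1)\,\omega_{n-r+1}(n)}\,
\frac{\Phi_{r,n-r+1}\,\Phi_{r-1,n-r}}{\Phi_{r,n-r}\,\Phi_{r-1,n-r+1}}.
\end{multline}
\item The matrix $T_m$ has a PBF if and only if
\begin{align}\label{eq:criterion}
\Phi_{r,k}\prod_{l=0}^{k-1}\pi_r(y_l+1)&>0,& &1\le r\le p,\quad k\ge1,\quad r+k\le m.
\end{align}
In the band, this condition reduces to $\Phi_{r,k}>0$.
\end{enumerate}
\end{teo}

For $p=2$, write $\delta\coloneqq\alpha_2-\alpha_1$. Given $t\in\mathbb R$, let $\varphi_l\coloneqq1$ for even $l$ and $\varphi_l\coloneqq1-t\delta$ for odd $l$. Set $\sigma_0\coloneqq1/(y_0)_N$ and
\begin{align}\label{eq:sigma}
\sigma_n&\coloneqq(-1)^n(y_n+n-1)\sum_{l=0}^n\frac{\varphi_l}{\pi_{n+1}'(y_l)\,(y_l+n-1)_{N-n+1}},& n&\in\{1,\dots,N+1\}.
\end{align}
The terms of each parity form a multiple of a terminating ${}_3F_2$ series at $1$.

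\begin{teo}[Two weights]\label{teo:two}
Let $p=2$.
\begin{enumerate}[\rm(i)]
\item For $4\le m\le N+1$, the matrix $T_m$ has a PBF if and only if $|\alpha_1-\alpha_2|<1$.
\item If $|\alpha_1-\alpha_2|<1$, the PBFs of $T$ are exactly those given by \eqref{eq:u} and
\begin{align}\label{eq:two}
\left\{\begin{aligned}
a_{1,n}&=(N-n+1)(\beta+n)\frac{\omega_{n-1}(n-2)}{\omega_n(n-1)}\,\frac{\sigma_{n-1}}{\sigma_n},\\
a_{2,n}&=\frac{(\beta+n)(y_{n-1}+N)\,\pi_2(y_{n+1})}{(y_{n-1}+n-1)_3}\,\frac{\sigma_{n+1}}{\sigma_n},
\end{aligned}\right.
\end{align}
for $n\in\{1,\dots,N\}$, with $t>0$.
\end{enumerate}
\end{teo}

A PBF of $T_m$ restricts to a PBF of each smaller truncation. We denote by $m_*(N)$ the largest $m\le N+1$ for which $T_m$ has a PBF.

\begin{teo}[Three or more weights]\label{teo:three}
Let $p\ge3$.
\begin{enumerate}[\rm(i)]
\item There is an integer $N_0(p)$ such that, for $N\ge N_0(p)$, the matrix $T$ has no PBF for any $\alpha_1,\dots,\alpha_p,\beta$.
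\item Fix $\beta$, and fix $\alpha_1,\dots,\alpha_p$ in the band. The product of the $W_r$ over even $r\in\{2,\dots,p-1\}$ has a least positive zero $\zeta$, and
\begin{align*}
m_*(N)&\sim(p^p\zeta N)^{1/(p+1)},& N&\to\infty.
\end{align*}
\item For fixed parameters outside the band, $m_*(N)<2p$ for all large $N$.
\end{enumerate}
\end{teo}

The proofs use two classical theorems, from \cite{ASW} and \cite{Polya} respectively. A matrix is totally nonnegative if all its minors are nonnegative.

\begin{teo}[Aissen--Schoenberg--Whitney]\label{teo:ASW}
Let $\lambda_0,\dots,\lambda_p$ be real and not all zero, and let $\lambda_j=0$ for all other $j$. If the Toeplitz matrix $[\lambda_{n-k}]_{n,k\ge0}$ is totally nonnegative, then $\sum_j\lambda_jw^j$ has only real zeros.
\end{teo}

\begin{teo}[Pólya]\label{teo:Polya}
Let $f_1,\dots,f_p$ be smooth real functions such that none of the Wronskians $\Wr(f_{r+1},\dots,f_p)$, $0\le r<p$, vanishes on an open interval. Then every nontrivial linear combination of $f_1,\dots,f_p$ has at most $p-1$ zeros in that interval.
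\end{teo}

We also need the following form of Neville elimination. It is known, see \cite[Theorems 2.15 and 2.16]{BTP} and \cite[\S2]{ManasBTP}, and we include a short proof. Given a matrix $L$, let $D_{r,k}$ be its minor with rows $r,\dots,r+k-1$ and columns $0,\dots,k-1$, with $D_{r,0}=1$.

\begin{lem}\label{lem:Neville}
Let $L$ be an $m\times m$ lower unitriangular matrix with $p$ subdiagonals, and consider the minors $D_{r,k}$ with $1\le r\le p$ and $r+k\le m$.
\begin{enumerate}[\rm(a)]
\item If none of them vanishes, then $L=L_{1,m}\cdots L_{p,m}$, where $a_{p+1-r,n}=0$ for $n<r$ and
\begin{align*}
a_{p+1-r,n}&=\frac{D_{r,n-r+1}D_{r-1,n-r}}{D_{r,n-r}D_{r-1,n-r+1}},& n&\ge r.
\end{align*}
\item They are all positive if and only if $L=L_{1,m}\cdots L_{p,m}$ for some positive $a_{j,n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Row $n$ of $L'\coloneqq L_{1,m}^{-1}L$ is row $n$ of $L$ minus $a_{1,n}$ times row $n-1$ of $L'$. Take $a_{1,n}=0$ for $n<p$. Then $L$ and $L'$ have the same minors $D_{r,k}$ for $r<p$. For $n\ge p$, choose successively $a_{1,n}=L_{n,n-p}/L'_{n-1,n-p}$, so that $L'_{n,n-p}=0$. By triangularity of the submatrices involved,
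\begin{align*}
L_{n,n-p}&=\frac{D_{p,n-p+1}}{D_{p,n-p}},& L'_{n-1,n-p}&=\frac{D_{p-1,n-p+1}}{D_{p-1,n-p}}\ne0.
\end{align*}
The matrix $L'$ has $p-1$ subdiagonals, and (a) follows by induction on $p$.

If the minors are positive, take instead $a_{1,n}=\varepsilon$ for $n<p$, and keep the same rule for $n\ge p$. By continuity, for small $\varepsilon>0$ all the $a_{1,n}$ are positive, and so are the minors $D_{r,k}$ of $L'$ with $r<p$. Induction gives a positive factorization. Conversely, for a product of positive factors all terms in the Cauchy--Binet expansion of $D_{r,k}$ are nonnegative. The term that uses the subdiagonals of the first $r$ factors and the diagonals of the others is positive.
\end{proof}

\subsection{The lower triangular factor and its minors}

We regard orthogonality as interpolation in the parameter of the weight. This viewpoint is familiar for Jacobi--Piñeiro and related systems, see \cite{BCV} and the rational Newton bases in \cite{ManasJacobi}. For a function $f$ on the lattice, put
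\begin{align*}
\widehat f(y)\coloneqq\sum_{x=0}^Nf(x)\frac{(y-\beta-1)_x}{x!}\,\frac{(\beta+1)_{N-x}}{(N-x)!}.
\end{align*}
This is a linear bijection onto the polynomials of degree at most $N$. Write $\Delta F(y)\coloneqq F(y+1)-F(y)$. The identity $x(s)_x=s\big((s+1)_x-(s)_x\big)$ gives
\begin{align}\label{eq:mult}
\widehat{xf}(y)=(y-\beta-1)\,\Delta\widehat f(y).
\end{align}
For $0\le n\le N$ and $0\le k\le N-1$, define
\begin{align*}
P_n(y)&\coloneqq\pi_n(y)\,(y+n)_{N-n},&\kappa_n&\coloneqq\frac{(\beta+1)_n}{(N-n)!\,\omega_n(n-1)}>0,\\
g_k(y)&\coloneqq\gamma_k\,\pi_k(y)\,(y+k+1)_{N-k-1},&\gamma_k&\coloneqq\frac{y_k+k}{\beta+k+1}\,\kappa_{k+1}>0.
\end{align*}
We have $g_k(y_l)=0$ for $l<k$ and $g_k(y_k)\neq0$. Hence the $g_k$ are a basis of the polynomials of degree at most $N-1$. Such a polynomial vanishes at $y_0,\dots,y_j$ if and only if its coefficients on $g_0,\dots,g_j$ vanish.

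\begin{lem}\label{lem:LU}
We have $\widehat{B^{(n)}}=\kappa_nP_n$. Define $L=[L_{n,k}]_{n,k=0}^N$ by
\begin{align}\label{eq:L}
\kappa_n\Delta P_n&=\sum_{k=0}^{N-1}L_{n,k}\,g_k,
\end{align}
with last column $(0,\dots,0,1)^\top$. Then $L$ is lower unitriangular with $p$ subdiagonals, and $T=LU_{N+1}$ with $u_n$ as in \eqref{eq:u}. The factorizations \eqref{eq:fact} are exactly those in which $u_n$ is given by \eqref{eq:u} and $L_{1,m}\cdots L_{p,m}$ is the $m\times m$ truncation of $L$.
\end{lem}

\begin{proof}
By the Chu--Vandermonde sum, the transform of $x(x-1)\cdots(x-j+1)$ is
\begin{align*}
\frac{(y-\beta-1)_j\,(y+j)_{N-j}}{(N-j)!}.
\end{align*}
So the polynomials of degree at most $n$ correspond to the multiples of $(y+n)_{N-n}$. The quotient $(\alpha_i+1+j)_x/(\alpha_i+1)_x$ is a polynomial in $x$ of degree $j$. Therefore the orthogonality conditions say that $\widehat{B^{(n)}}$ vanishes at $y_0,\dots,y_{n-1}$, and it is a constant multiple of $P_n$. The constant is $1/N!$ for $n=0$. For $n\ge1$, divide by $(y+n)_{N-n}$ and set $y=1-n$. Only $j=n$ contributes, and the constant is $(-n-\beta)_n/\big((N-n)!\,\pi_n(1-n)\big)=\kappa_n$.

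Next,
\begin{align*}
(y_k+k)(y-\beta-1)=(\beta+k+1)(y-y_k)+(y_k-\beta-1)(y+k)
\end{align*}
yields $(y-\beta-1)g_k=\kappa_{k+1}P_{k+1}+u_k\kappa_kP_k$. With \eqref{eq:mult} and $u_N=0$, this proves $T=LU_{N+1}$.

For $n<N$ the polynomial $\Delta P_n$ is divisible by $(y+n+1)_{N-n-1}$, so it lies in the span of $g_0,\dots,g_n$. Thus $L$ is lower triangular, and $L_{n,n}=T_{n,n+1}=1$. By \eqref{eq:shift}, $\Delta P_n$ vanishes at $y_0,\dots,y_{n-p-1}$, so $L$ has $p$ subdiagonals. Finally, $u_0,\dots,u_{N-1}$ are positive, so the decomposition of $T_m$ into a lower unitriangular and an upper triangular factor is unique.
\end{proof}

The minors of $L$ come from the next determinant evaluation, in which $V_k\coloneqq\prod_{l<k}\pi_l(y_l)$ is the Vandermonde determinant of $y_0,\dots,y_{k-1}$.

\begin{lem}\label{lem:det}
Let $H$ be a function that does not vanish at any node. For $0\le r\le p$ and $k\ge1$,
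\begin{align*}
\det\big[\Delta(y^j\pi_rH)(y_l)\big]_{j,l=0}^{k-1}
=V_k\Big(\prod_{l=0}^{k-1}\pi_r(y_l+1)H(y_l+1)\Big)\sum_\nu A_{r,k}(\nu)\prod_{i=r+1}^p\frac{H(y_{i-1})}{H(y_{i-1}+\nu_i)}.
\end{align*}
\end{lem}

\begin{proof}
Let $v(y)$ be the column with entries $y^j\pi_r(y)H(y)$, $0\le j<k$. The columns of the determinant with $l\equiv i-1\pmod p$ are $v(y_{i-1}+s+1)-v(y_{i-1}+s)$, $0\le s<k_i$. Expand by multilinearity. A term has no repeated column only if, for each $i$, there is $\nu_i\in\{0,\dots,k_i\}$ such that $-v(y_{i-1}+s)$ is chosen exactly for $s<\nu_i$. The term then uses all points of the block $y_{i-1}+\{0,\dots,k_i\}$ except $\eta_i\coloneqq y_{i-1}+\nu_i$. For $i\le r$ we have $v(y_{i-1})=0$, so only $\nu_i=0$ contributes.

Each term is a signed Vandermonde determinant times the values of $\pi_rH$ at the points used. The term $\nu=0$ is the factor in front of the sum. Increasing $\nu_i$ by one, with $i>r$, changes the sign and replaces the point $\eta_i+1$ by $\eta_i$. The Vandermonde determinant is multiplied by $\prod_\xi(\eta_i-\xi)/(\eta_i+1-\xi)$, where $\xi$ runs over the other points used. This product telescopes in each block. Block $i$ contributes $(k_i-\nu_i)/(\nu_i+1)$, and a block $j\ne i$ contributes
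\begin{align*}
\frac{\alpha_i-\alpha_j-k_j+\nu_i}{\alpha_i-\alpha_j+1+\nu_i}\cdot\frac{\eta_i+1-\eta_j}{\eta_i-\eta_j}.
\end{align*}
The second fractions with $j\le r$ cancel against $\pi_r(\eta_i)/\pi_r(\eta_i+1)$. So the term is multiplied by
\begin{align*}
\frac{H(\eta_i)}{H(\eta_i+1)}\prod_{j=1}^p\frac{\alpha_i-\alpha_j-k_j+\nu_i}{\alpha_i-\alpha_j+1+\nu_i}\prod_{j>r,\ j\ne i}\frac{\eta_i+1-\eta_j}{\eta_i-\eta_j}.
\end{align*}
The terms of the stated sum have the same ratios.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:general}]
Part (i) is contained in Lemma \ref{lem:LU}. Let $0\le r\le p$, $1\le k\le N$ and $r+k\le N+1$. Evaluating \eqref{eq:L} at $y_0,\dots,y_{k-1}$, we see that the minors of $L$ satisfy
\begin{align*}
D_{r,k}\prod_{l=0}^{k-1}g_l(y_l)=\det\big[\kappa_{r+j}\Delta P_{r+j}(y_l)\big]_{j,l=0}^{k-1}.
\end{align*}
Take $H(y)=(y+r+k-1)_{N-r-k+1}$. Then $P_{r+j}=q_j\pi_rH$, where
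\begin{align*}
q_j(y)=(y+r+j)_{k-1-j}\prod_{l=0}^{j-1}(y-y_{r+l})
\end{align*}
has degree $k-1$. The matrix $[q_j(y_{r+l})]$ is triangular. Dividing its determinant by the Vandermonde determinant of $y_r,\dots,y_{r+k-1}$ shows that the coefficient matrix of the $q_j$ has determinant $\prod_j(y_{r+j}+r+j)_{k-1-j}$. Moreover,
\begin{align*}
\frac{H(y_l+1)}{(y_l+l+1)_{N-l-1}}=\frac{y_l+N}{(y_l+l+1)_{r+k-1-l}}.
\end{align*}
Lemma \ref{lem:det} now gives
\begin{align}\label{eq:D}
D_{r,k}&=K_{r,k}\,\Phi_{r,k}\prod_{l=0}^{k-1}\pi_r(y_l+1),&
K_{r,k}&\coloneqq\prod_{l=0}^{k-1}\frac{\kappa_{r+l}\,(y_l+N)\,(y_{r+l}+r+l)_{k-1-l}}{\gamma_l\,(y_l+l+1)_{r+k-1-l}}>0.
\end{align}
The factors $\pi_r(y_l+1)$ never vanish, and they are positive in the band. Also $\Phi_{0,k}>0$, because $D_{0,k}=1$. Part (iii) follows from Lemmas \ref{lem:LU} and \ref{lem:Neville}(b). With $n=r+k\le N$ we have
\begin{align*}
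\frac{K_{r,k+1}}{K_{r,k}}=\frac{(\beta+1)_n\,(y_k+N)}{(N-n)!\,\gamma_k\,\omega_r(n-1)\,\omega_k(n)\,(y_k+k+1)_r}.
\end{align*}
Dividing by the same expression for $r-1$, and applying Lemma \ref{lem:Neville}(a), gives \eqref{eq:a}.
\end{proof}

\subsection{Two weights}

We build the factors from a solution of the adjoint recurrence, as is done in \cite{Darboux} with the values of type I polynomials at the origin. Here these solutions come from $1$-periodic functions, which $\Delta$ annihilates.

\begin{proof}[Proof of Theorem \ref{teo:two}]
For $r=2$ and $k=1,2$, condition \eqref{eq:criterion} reads $1-\delta>0$ and $(1-\delta)(1+\delta)>0$. This proves necessity in (i). Sufficiency follows from (ii), so assume that $|\delta|<1$. The equation $L=L_{1,N+1}L_{2,N+1}$ is the system
\begin{align}\label{eq:system}
a_{1,n}+a_{2,n}&=L_{n,n-1}\quad(1\le n\le N),& a_{1,n+1}a_{2,n}&=L_{n+1,n-1}\quad(1\le n<N).
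\end{align}

\emph{Solving the system.} By triangularity, there are unique $c_0,\dots,c_N$ such that, for each $n\le N$, the polynomial $F_n\coloneqq\sum_{j\le n}c_j\kappa_jP_j$ satisfies $F_n(y_l)=\varphi_l$ for $l\le n$. The sum in \eqref{eq:sigma} is a divided difference, and $F_n/(y+n)_{N-n}$ is a polynomial of degree at most $n$. We may therefore replace $\varphi_l$ by $\varphi_l-F_n(y_l)$ in $\sigma_{n+1}$, which leaves one term:
\begin{align}\label{eq:remainder}
\sigma_{n+1}&=(-1)^{n+1}\frac{(y_{n+1}+n)\big(\varphi_{n+1}-F_n(y_{n+1})\big)}{\pi_{n+1}(y_{n+1})\,(y_{n+1}+n)_{N-n}},& 0&\le n\le N.
\end{align}
For $n<N$ we have $\varphi_{n+1}-F_n(y_{n+1})=c_{n+1}\kappa_{n+1}P_{n+1}(y_{n+1})$. Together with the definition of $\sigma_0$, this gives $c_n=(-1)^n\sigma_n/\kappa_n$ for $0\le n\le N$.

Let $1\le n\le N$. Since $\varphi_{l+2}=\varphi_l$, the polynomial $\Delta F_n$ vanishes at $y_0,\dots,y_{n-2}$, and $\Delta F_n(y_{n-1})=F_n(y_{n+1})-\varphi_{n+1}$. Its coefficient on $g_{n-1}$ is therefore
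\begin{align*}
\tilde c_n\coloneqq c_{n-1}+c_nL_{n,n-1}=\frac{F_n(y_{n+1})-\varphi_{n+1}}{g_{n-1}(y_{n-1})}
=(-1)^n\frac{(\beta+n)(y_{n-1}+N)\,\pi_2(y_{n+1})}{(y_{n-1}+n-1)_3}\,\frac{\sigma_{n+1}}{\kappa_n},
\end{align*}
where we used \eqref{eq:remainder} and $\pi_{n+1}(y_{n+1})=\pi_2(y_{n+1})\pi_{n-1}(y_{n-1})$. For $n<N$ the coefficient of $\Delta F_{n+1}$ on $g_{n-1}$ vanishes, that is,
\begin{align}\label{eq:null}
\tilde c_n+c_{n+1}L_{n+1,n-1}=0.
\end{align}
Hence, if no $c_n$ is zero, $a_{1,n}=-c_{n-1}/c_n$ and $a_{2,n}=\tilde c_n/c_n$ solve \eqref{eq:system}. These are the values \eqref{eq:two}.

\emph{Signs.} For $n\ge1$ write $\sigma_n=S_n+tR_n$, with $S_n$ and $R_n$ independent of $t$. Then $S_n$ is a positive multiple of $(-1)^n$ times an $n$-th divided difference of $1/(y+n-1)_{N-n+1}$. For $n\le N$ the $n$-th derivative of this function has sign $(-1)^n$ on $y>0$, so $S_n>0$. For $n=N+1$ the function is constant, so $S_{N+1}=0$.

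The number $R_n$ is a sum over odd $l\le n$ of terms with the sign of $(-1)^{n+1}\delta\,\pi'_{n+1}(y_l)$. If $0<\delta<1$, the nodes increase, and $n-l$ of $y_0,\dots,y_n$ exceed $y_l$. If $-1<\delta<0$, those that exceed $y_l$ are $y_{l-1},y_{l+1},\dots,y_n$, and there are $n-l+1$ of them. In both cases every term is positive, so $R_n>0$ for $1\le n\le N+1$. Since $\pi_2(y_{n+1})>0$ for $n\ge1$, every $t>0$ gives a PBF.

\emph{Completeness.} Take any PBF of $T$. As $R_1>0$, there is a unique real $t$ with $\sigma_1>0$ and $a_{1,1}=-c_0/c_1$. Suppose that $\sigma_n>0$ and $a_{1,n}=-c_{n-1}/c_n$. The first equation in \eqref{eq:system} gives $a_{2,n}=\tilde c_n/c_n$, and its positivity forces $\sigma_{n+1}>0$. If $n<N$, the second equation and \eqref{eq:null} give $a_{1,n+1}=-c_n/c_{n+1}$. By induction \eqref{eq:two} holds and $tR_{N+1}=\sigma_{N+1}>0$. Thus $t>0$.
\end{proof}

\begin{rem}
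The first entry in \eqref{eq:two} is
\begin{align*}
a_{1,1}=\frac{N(\beta+1)\,\delta}{y_0y_1\big(1-(1-t\delta)(y_0)_N/(y_1)_N\big)},
\end{align*}
and it determines the others through \eqref{eq:system}. For $t=1/\delta$ it equals the entry $a_2$ of \cite[Theorem 2.1]{BDFM}. The semi-band of that theorem is the part of the band where this particular value of $t$ is positive.
\end{rem}

\subsection{Three or more weights}

To obtain a bound $N_0(p)$ that is independent of the parameters, we first show that a PBF keeps the $\alpha_i$ close together.

\begin{lem}\label{lem:spread}
For $p\ge3$ there is a constant $C_p$ such that $\max_{i,j}|\alpha_i-\alpha_j|\le C_p$ whenever $N\ge p+1$ and $T_{p+2}$ has a PBF.
\end{lem}

\begin{proof}
Throughout this proof $j$ and $l$ range over $\{1,\dots,p-1\}$. Put $d_l\coloneqq y_0-y_l$. We have $\Phi_{r,1}=1$ for $r\ge1$, so \eqref{eq:criterion} with $k=1$ gives $d_l>-1$. A PBF also implies $L_{p+1,p-1}>0$. It is therefore enough to show that this entry is negative when $d\coloneqq\max_ld_l$ exceeds a constant depending only on $p$.

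For $k\ge1$, the coefficient of a polynomial $F$ on $g_k$ is a positive multiple of the divided difference of $F/(y+k)_{N-k}$ at $y_0,\dots,y_k$. Indeed, $g_i/(y+k)_{N-k}$ is a polynomial of degree $k-1$ if $i<k$, and it vanishes at these nodes if $i>k$. For $i=k$ its divided difference is $\gamma_k/(y_k+k)$. Apply this to $F=\Delta P_{p+1}$ and $k=p-1$. We find that $L_{p+1,p-1}$ is a positive multiple of the sum of the residues at $y_1,\dots,y_{p-1}$ of
\begin{align*}
&\frac{(y+N)(y+1-y_0)\,Q(y)}{(y+p-1)_3},& Q&\coloneqq\prod_l(1-z_l),& z_l&\coloneqq\frac1{y_l-y}.
\end{align*}
Replacing $Q$ by $Q-1$ does not change these residues, and it makes the function $O(y^{-2})$ at infinity. Put $G\coloneqq(y_0-1-y)(1-Q)$. The sum is then minus the second divided difference of $(y+N)G$ at $-p-1,-p,-p+1$. It equals $-\frac12\big((y+N)G''+2G'\big)$ at some $y\in[-p-1,-p+1]$. As $y+N\ge0$ on this interval, it suffices to prove that $G'$ and $G''$ are positive there.

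On the interval we have $y_0-1-y>0$ and
\begin{align*}
0<\mu_l&\coloneqq\frac{z_l}{1-z_l}<\frac1{p-2},&\theta_l&\coloneqq\sum_{j\ne l}\mu_j<1,&\frac{\mu_l}2&\le z_l\le\mu_l.
\end{align*}
We use $z_l'=z_l^2$, $(y_0-1-y)z_l=1+(d_l-1)z_l$ and $2z_jz_l\le z_j^2+z_l^2$ to get
\begin{align*}
\frac{G'}Q&=\sum_l(d_l-1)\mu_lz_l-\Big(\prod_l(1+\mu_l)-1-\sum_l\mu_l\Big),\\
\frac{G''}Q&=(y_0-1-y)\Big(2\sum_l\mu_lz_l^2-\sum_l\sum_{j\ne l}\mu_j\mu_lz_jz_l\Big)-2\sum_l\mu_lz_l\\
&\ge\sum_l\mu_lz_l\big((2-\theta_l)(d_l-1)z_l-\theta_l\big).
\end{align*}
The maximum $\mu$ of the $\mu_l$ is attained at the index with $d_l=d$, and $d_l-1>-2$ for every $l$. So, for $d>1$,
\begin{align*}
\frac{G'}Q&\ge\Big(\frac{d-1}2-2p-2^p\Big)\mu^2,&\frac{G''}Q&\ge\Big(\frac{d-1}4-4p-p^2\Big)\mu^3.
\end{align*}
Since $Q>0$, both derivatives are positive once $d$ is large in terms of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:three}(i)]
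Suppose that $T$ has a PBF along a sequence $N\to\infty$, with parameters that may depend on $N$. Then $L$ is totally nonnegative, and the differences $\alpha_i-\alpha_j$ are bounded by Lemma \ref{lem:spread}. Put $\ell_{n,k}\coloneqq\gamma_kL_{n,k}/\kappa_n$. For $p\le n<N$, divide \eqref{eq:L} by $\kappa_n\pi_{n-p}(y)(y+n+1)_{N-n-1}$ and use \eqref{eq:shift}:
\begin{align}\label{eq:row}
(y+N)\,\pi_p(y+1)-(y+n)\prod_{l=n-p}^{n-1}(y-y_l)=\sum_{j=0}^p\ell_{n,n-j}\,(y+n-j+1)_j\prod_{l=n-p}^{n-j-1}(y-y_l).
\end{align}
Let $h\coloneqq N/p$ and $M\coloneqq y_0+N+h$. Along a subsequence, $h/M\to\varepsilon\in[0,1]$. Substitute $y=y_0+h(1+v)$. For $1\le i\le p$, and for indices $n,l$ at bounded distance from $N$,
\begin{align*}
\frac{y+1-y_{i-1}}h&\to1+v,&\frac{y-y_l}h&\to v,&\frac{y+n}M&\to1+\varepsilon v,
\end{align*}
as polynomials in $v$. Now divide \eqref{eq:row} by $Mh^p$. The polynomials $(1+\varepsilon v)^jv^{p-j}$, $0\le j\le p$, are linearly independent. Hence, for fixed $N-n$, the numbers $M^{-1}(M/h)^j\ell_{n,n-j}$ converge to the $\lambda_j$ determined by
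\begin{align*}
(1+\varepsilon v)\big((1+v)^p-v^p\big)=\sum_{j=0}^p\lambda_j(1+\varepsilon v)^jv^{p-j}.
\end{align*}

For each $s$, the matrix $\big[M^{-1}(M/h)^{n-k}\ell_{n,k}\big]_{n,k=N-s}^{N-1}$ is a submatrix of $L$ with rows and columns multiplied by positive numbers. It is totally nonnegative, and so is its limit. Thus $[\lambda_{n-k}]_{n,k\ge0}$ is totally nonnegative. On the other hand, the substitution $w=\varepsilon+1/v$ gives
\begin{align*}
\sum_{j=0}^p\lambda_jw^j=w\,\frac{(1+w-\varepsilon)^p-1}{w-\varepsilon}.
\end{align*}
This polynomial vanishes at $\varepsilon-1+\e^{2\pi\mathrm i/p}$, which is not real for $p\ge3$. This contradicts Theorem \ref{teo:ASW}.
\end{proof}

Part (ii) requires information on the zeros of the $W_r$. The distinction between odd and even $r$ in the next lemma is analogous to the parity restrictions known for two-term differential equations \cite{Nehari}.

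\begin{lem}\label{lem:W}
Let $p\ge3$, and let $\alpha_1,\dots,\alpha_p$ lie in the band. For $1\le r\le p-1$:
\begin{enumerate}[\rm(a)]
\item if $r$ is odd, then $W_r\ge1$ on $[0,\infty)$;
\item if $r$ is even, then every positive zero of $W_r$ is simple;
\item at least one $W_r$ has a positive zero.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define $E$ by $\pi_n(y+1)=\sum_kE_{n,k}\pi_k(y)$. By \eqref{eq:shift}, it is lower unitriangular with $p$ subdiagonals. Evaluate $\pi_n(y+1)-u\pi_n(y)$, $r\le n<r+k$, at $y_0,\dots,y_{k-1}$, and apply Lemma \ref{lem:det} with $H(y)=u^{-y}$, $u>0$. This shows that the minor $D_{r,k}$ of $E-uI$ equals
\begin{align*}
&\Psi_{r,k}(u)\prod_{l=0}^{k-1}\pi_r(y_l+1),&\Psi_{r,k}(u)&\coloneqq\sum_\nu A_{r,k}(\nu)\,u^{|\nu|},
\end{align*}
for all $r\le p$. The identity is polynomial in $u$, so it also holds at $u=0$, where these minors are positive. By Lemma \ref{lem:Neville}(b), $E$ is totally nonnegative.

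Now expand the same minor according to the set $S$ of indices $n$ at which the entry $-u$ is used. That entry lies in row $n-r$ and column $n$ of the submatrix. So $S$ contributes $(-u)^{|S|}(-1)^{r|S|}$ times a minor of $E$. For odd $r$, it follows that $\Psi_{r,k}$ has nonnegative coefficients. As $k\to\infty$, the polynomials $\Psi_{r,k}\big((p/k)^pz\big)$ converge coefficientwise to $W_r(z)$. Hence $W_r$ has nonnegative coefficients and constant term $1$.

(b) The functions
\begin{align*}
f_i(\tau)&\coloneqq\sum_{s=0}^\infty\frac{(-1)^{ps}\,\e^{(\alpha_i+s)\tau}}{\prod_{j=1}^p(\alpha_i-\alpha_j+1)_s},& i&\in\{1,\dots,p\},
\end{align*}
solve the equation
\begin{align}\label{eq:ode}
\prod_{j=1}^p\Big(\frac{\mathrm d}{\mathrm d\tau}-\alpha_j\Big)f=(-1)^p\e^\tau f.
\end{align}
Termwise expansion gives
\begin{align*}
\mathcal W_r(\tau)\coloneqq\Wr(f_{r+1},\dots,f_p)=\e^{(\alpha_{r+1}+\dots+\alpha_p)\tau}\,W_r(\e^\tau)\prod_{r<i<j\le p}(\alpha_j-\alpha_i),
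\end{align*}
with $\mathcal W_p=1$. Jacobi's identity for Wronskians states that
\begin{align*}
\Wr\big(\Wr(f_r,f_{r+2},\dots,f_p),\,\mathcal W_r\big)=\pm\,\mathcal W_{r-1}\mathcal W_{r+1}.
\end{align*}
For even $r$ the right-hand side never vanishes, by (a). So $\mathcal W_r$ and $\mathcal W_r'$ have no common zero.

(c) Since $W_0(0)=1$, the $f_i$ are a fundamental system of \eqref{eq:ode}, and $\mathcal W_0$ never vanishes. If (c) were false, Theorem \ref{teo:Polya} would show that every nontrivial real solution has at most $p-1$ real zeros. Substitute $\tau=\tau_0+\e^{-\tau_0/p}\xi$ and let $\tau_0\to\infty$. The coefficients of the rescaled equation converge locally uniformly to those of $f^{(p)}=(-1)^pf$. For $p\ge3$, the solution $\operatorname{Re}\exp(-\e^{2\pi\mathrm i/p}\xi)$ of the limit equation changes sign infinitely often. By continuous dependence on the coefficients, \eqref{eq:ode} has a solution with at least $p$ sign changes, which is a contradiction.
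\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:three}(ii) and (iii)]
Let the parameters be fixed in the band. By Lemma \ref{lem:W}, $\zeta$ exists, the functions $W_1,\dots,W_p$ are positive on $[0,\zeta)$, and one of them changes sign at $\zeta$. We claim that, for every $Z>0$,
\begin{align}\label{eq:limit}
\max_{1\le k\le(ZN)^{1/(p+1)}}\Big|\Phi_{r,k}-W_r\Big(\frac{k^{p+1}}{p^pN}\Big)\Big|&\to0,& N&\to\infty.
\end{align}
For $0\le s<k_i$ we have
\begin{align*}
|\alpha_i-\alpha_j-k_j+s|&\le2k,&0<\frac{y_{i-1}+r+k-1+s}{y_{i-1}+N+s}&\le\frac{Ck}N,
\end{align*}
with $C$ independent of $s$, $k$ and $N$. So the term $\nu$ of $\Phi_{r,k}$ is bounded by $|A_r(\nu)|(2^pCk^{p+1}/N)^{|\nu|}$, and $\sum_\nu|A_r(\nu)|(2^pCZ)^{|\nu|}$ is finite. Consider a sequence with $N\to\infty$ along which $k^{p+1}/(p^pN)\to z$. Each term of $\Phi_{r,k}$ tends to the corresponding term of $W_r(z)$. For $z=0$ this follows from the bound, and for $z>0$ from $k\to\infty$ and $k_j\sim k/p$. Dominated convergence and compactness prove \eqref{eq:limit}.

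Put $k(z)\coloneqq\lfloor(p^pzN)^{1/(p+1)}\rfloor$. If $0<z<\zeta$, then \eqref{eq:limit} shows that, for large $N$, $\Phi_{r,k}>0$ for all $1\le r\le p$ and $k\le k(z)$. Theorem \ref{teo:general}(iii) gives $m_*(N)\ge k(z)$. If $z>\zeta$ is close enough to $\zeta$, then $W_r(z)<0$ for some $r$. Hence $\Phi_{r,k(z)}<0$ for large $N$, and $m_*(N)<k(z)+p$. Letting $z\to\zeta$ proves (ii).

For (iii), note that $\Phi_{r,k}\to1$ when $k$ is fixed and $N\to\infty$. If $T_{2p}$ has a PBF for arbitrarily large $N$, then \eqref{eq:criterion} gives
\begin{align*}
\Pi_{r,k}\coloneqq\prod_{i=1}^k\prod_{j=1}^r(\alpha_i-\alpha_j+1)&>0,& 0&\le r,k\le p.
\end{align*}
Thus $\alpha_k-\alpha_r+1=\Pi_{r,k}\Pi_{r-1,k-1}/(\Pi_{r-1,k}\Pi_{r,k-1})>0$ for all $r,k\in\{1,\dots,p\}$, and the parameters lie in the band.
\end{proof}

\begin{rem}
For $p=3$ we get $m_*(N)\sim(27\zeta N)^{1/4}$, where $\zeta$ is the first positive zero of
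\begin{align*}
W_2(z)={}_0F_2(\,;1+\alpha_3-\alpha_1,1+\alpha_3-\alpha_2;-z).
\end{align*}
The obstruction already appears in small matrices. For $(\alpha_1,\alpha_2,\alpha_3)=(0,\frac1{10},\frac15)$ and $N=5$, formula \eqref{eq:Phi} gives $\Phi_{2,4}=1-\frac{27}{22}<0$ for every $\beta$. So $T$ has no PBF, although $\alpha_1<\alpha_2<\alpha_3<\alpha_1+1$.
\end{rem}

\section{Bidiagonal factorizations for two Hahn descendants}\label{sec:desc}

The loss of positivity for $p\ge3$ disappears in the Jacobi--Piñeiro limit, but it persists for the Meixner polynomials of the second kind.

\subsection{Jacobi--Piñeiro}

This family is reached by rescaling $x$ by $N$ and letting $N\to\infty$ with $m$ fixed. Every $\Phi_{r,k}$ then tends to $1$. The entries \eqref{eq:u} and \eqref{eq:a}, divided by $N$, tend to quotients of linear factors that are positive throughout the band, for every $p$. This agrees with the classification in \cite{ManasJacobi}. Theorem \ref{teo:three}(ii) explains why the limit does not see the obstruction: the first truncation without a PBF has order proportional to $N^{1/(p+1)}$.

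\subsection{Multiple Meixner of the second kind}

The weights are $(\beta_i)_xc^x/x!$ on $\mathbb N_0$, with $0<c<1$, $\beta_i>0$ and $\beta_i-\beta_j\notin\mathbb Z$ for $i\ne j$, cf. \cite{ACV}. The recurrence matrix is semi-infinite. In this subsection the nodes are $y_{jp+i-1}\coloneqq\beta_i+j$, the polynomials $\pi_n$ are built from them, and $h\coloneqq c/(1-c)$. For $p=2$ we define $\varphi_l$ as before, with $\delta=\beta_2-\beta_1$.

\begin{pro}[Multiple Meixner of the second kind]
For $p\ge2$, the semi-infinite recurrence matrix has a PBF if and only if $p=2$ and $|\beta_1-\beta_2|<1$. In that case every $t\ge0$ gives a PBF, with entries
\begin{align*}
u_n&=hy_n,& a_{1,n}&=h\,\frac{\sigma_{n-1}}{\sigma_n},& a_{2,n}&=\frac{\pi_2(y_{n+1})}{1-c}\,\frac{\sigma_{n+1}}{\sigma_n},&
\sigma_n&\coloneqq(-1)^n\sum_{l=0}^n\frac{\varphi_l\,(1-c)^{y_l}}{\pi_{n+1}'(y_l)}.
\end{align*}
\end{pro}

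\begin{proof}
The transform $\widehat f(y)\coloneqq(1-c)^y\sum_xf(x)(y)_xc^x/x!$ sends $x(x-1)\cdots(x-j+1)$ to $h^j(y)_j$. As in Lemma \ref{lem:LU}, we obtain $\widehat{B^{(n)}}=h^n\pi_n$ and $\widehat{xf}=y\,\mathcal D\widehat f$, where $\mathcal DF(y)\coloneqq F(y+1)/(1-c)-F(y)$. Put $g_k\coloneqq h^{k+1}\pi_k$, so that $yg_k=\widehat{B^{(k+1)}}+hy_k\widehat{B^{(k)}}$. In the unique decomposition $T=LU$ we therefore have $u_n=hy_n>0$ and $h^n\mathcal D\pi_n=\sum_kL_{n,k}g_k$. For $n\ge p$, identity \eqref{eq:row} is replaced by
\begin{align}\label{eq:rowM}
\pi_p(y+1)-(1-c)\prod_{l=n-p}^{n-1}(y-y_l)=c\sum_{j=0}^ph^{-j}L_{n,n-j}\prod_{l=n-p}^{n-j-1}(y-y_l).
\end{align}

Suppose that there is a PBF. Substitute $y=q(1+v)$, and let $q\to\infty$ through the integers with $n-pq$ fixed. Then $c(hq)^{-j}L_{n,n-j}\to\lambda_j$, where $\sum_j\lambda_jw^j=(1+w)^p-(1-c)$. As before, $[\lambda_{n-k}]$ is totally nonnegative, and Theorem \ref{teo:ASW} forces $p=2$. Setting $y=y_{n-2}$ in \eqref{eq:rowM} shows that $L_{n,n-2}$ has the sign of $\pi_2(y_n)$. For $n=2,3$ this gives $|\delta|<1$.

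Conversely, let $p=2$ and $|\delta|<1$. We follow the proof of Theorem \ref{teo:two}, with $F_n=\sum_{j\le n}c_jh^j\pi_j$ interpolating the values $\varphi_l(1-c)^{y_l}$ at $y_0,\dots,y_n$. Newton's formula gives $c_n=(-1)^nh^{-n}\sigma_n$. The polynomial $\mathcal DF_n$ vanishes at $y_0,\dots,y_{n-2}$, so \eqref{eq:null} holds with
\begin{align*}
\tilde c_n=c_{n-1}+c_nL_{n,n-1}=\frac{\mathcal DF_n(y_{n-1})}{g_{n-1}(y_{n-1})}=(-1)^n\frac{\pi_2(y_{n+1})\,\sigma_{n+1}}{(1-c)\,h^n}.
\end{align*}
Write $\sigma_n=S_n+tR_n$. We have $R_0=0$, and $R_n>0$ for $n\ge1$ by the same count of signs. The $n$-th derivative of $(1-c)^y$ has sign $(-1)^n$, so now $S_n>0$ for every $n$. For $t\ge0$, the numbers $a_{1,n}=-c_{n-1}/c_n$ and $a_{2,n}=\tilde c_n/c_n$ are therefore positive, and they solve \eqref{eq:system} for all $n\ge1$.
\end{proof}

\begin{rem}
In \cite{BDFM} a PBF of this matrix was obtained for $-1<\beta_1-\beta_2<0$. The proposition shows that the order of the two parameters is irrelevant, in contrast with the semi-infinite matrices of the Jacobi systems in \cite{ManasJacobi}.
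\end{rem}

\section*{Conclusions and outlook}

The lower triangular factor of the multiple Hahn recurrence matrix represents the forward difference operator in two interpolation bases. This gives its initial minors in closed form, and with them an exact criterion for a PBF. With two weights the PBF region is the whole band. With three or more weights and large $N$ it is empty. Inside the band, the Markov chains attached to $T_m$ can then be split into pure birth and pure death steps by a PBF only for $m$ up to order $N^{1/(p+1)}$.

Two questions remain open. The bound $N_0(p)$ comes from a compactness argument, and we do not know its least value. For $p\in\{3,4\}$ the constant $\zeta$ is a zero of $W_2$, but for $p\ge5$ we have not determined which of the functions $W_2,W_4,\dots$ vanishes first.

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg, and A. M. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. \textbf{2} (1952), 93--103.

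\bibitem{AKV} A. Aptekarev, V. Kaliaguine, and J. Van Iseghem, \emph{The genetic sums' representation for the moments of a system of Stieltjes functions and its application}, Constr. Approx. \textbf{16} (2000), 487--524.

\bibitem{ACV} J. Arvesú, J. Coussement, and W. Van Assche, \emph{Some discrete multiple orthogonal polynomials}, J. Comput. Appl. Math. \textbf{153} (2003), 19--45.

\bibitem{BCV} B. Beckermann, J. Coussement, and W. Van Assche, \emph{Multiple Wilson and Jacobi--Piñeiro polynomials}, J. Approx. Theory \textbf{132} (2005), 155--181.

\bibitem{BDFLM} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, H. Lima, and M. Mañas, \emph{Bidiagonal matrix factorisations related to multiple orthogonal polynomials}, arXiv:2412.03694.

\bibitem{BDFM} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of the recurrence matrix for the Hahn multiple orthogonal polynomials}, arXiv:2308.01288.

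\bibitem{Markov} A. Branquinho, J. E. F. Díaz, A. Foulquié-Moreno, and M. Mañas, \emph{Finite Markov chains and multiple orthogonal polynomials}, arXiv:2308.00182.

\bibitem{Favard} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Oscillatory banded Hessenberg matrices, multiple orthogonal polynomials and random walks}, arXiv:2203.13578.

\bibitem{Darboux} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of tetradiagonal matrices and Darboux transformations}, arXiv:2210.10727.

\bibitem{BTP} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Banded totally positive matrices and normality for mixed multiple orthogonal polynomials}, arXiv:2404.13965.

\bibitem{BFM26} A. Branquinho, A. Foulquié-Moreno, and M. Mañas, \emph{Bidiagonal factorization of banded recursion matrices for mixed-type multiple orthogonal polynomials}, arXiv:2603.21345.

\bibitem{Kajihara} Y. Kajihara, \emph{Euler transformation formula for multiple basic hypergeometric series of type $A$ and some applications}, Adv. Math. \textbf{187} (2004), 53--97.

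\bibitem{ManasBTP} M. Mañas, \emph{Banded totally positive matrices and positive bidiagonal factorizations: existence, stability, and Toeplitz orthogonality}, arXiv:2610.08568.

\bibitem{ManasJacobi} M. Mañas, \emph{Markov chains for mixed-type Chebyshev and Jacobi systems}, arXiv:2612.00598.

\bibitem{Nehari} Z. Nehari, \emph{Disconjugate linear differential operators}, Trans. Amer. Math. Soc. \textbf{129} (1967), 500--516.

\bibitem{Polya} G. Pólya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\end{thebibliography}

\end{document}
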